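\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
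\newcommand{\FL}{\mathcal{F}L^r_{\mathrm{loc}}}
\newcommand{\GL}{\mathrm{GL}(d,\RR)}
\newcommand{\wh}{\widehat}

\title{Coorbit spaces associated to arbitrary integrable wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uhr and van Velthoven identified wavelet coorbit spaces with Besov-type decomposition spaces, assuming an integrably admissible dilation group, a bandlimited Schwartz wavelet and exponents $p,q\geq1$. This paper removes all three assumptions. For any closed matrix group, a wavelet with integrable kernel is shown to determine an open co-null set on which the dual action is proper and cocompact. For all $0<p,q\leq\infty$, and under only the usual integrability hypothesis of coorbit theory, the coorbit spaces of the wavelet are decomposition spaces over this set, twisted by a vector-valued phase. We determine exactly when the phase can be omitted; in the Banach range this includes all wavelets in $L^1$. We also characterize the groups that admit compactly supported analyzing wavelets for all polynomial weights. An example shows that the essential frequency support of a group need not be unique, contrary to a published theorem.
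\end{abstract}

\maketitle

\section{Introduction}
Fix a closed subgroup $H$ of $\GL$. The affine group $G=\RR^d\rtimes H$ is represented on $L^2(\RR^d)$ by
\[
\pi(x,h)f=|\det h|^{-1/2}f(h^{-1}(\cdot-x)),
\]
and each $\psi\in L^2(\RR^d)$ has a \emph{wavelet transform} $W_\psi f=\langle f,\pi(\cdot)\psi\rangle$ and a \emph{kernel} $K_\psi=W_\psi\psi$. If $W_\psi$ is an isometry into $L^2(G)$, then $\psi$ is called \emph{admissible}. If in addition $K_\psi$ is integrable against a suitable weight, then coorbit theory \cite{FG,VV} produces function spaces $\Co_\psi(L^{p,q}_v)$ by measuring $W_\psi f$ in mixed Lebesgue norms. Our purpose is to determine these spaces for all pairs $(H,\psi)$.

\subsection{Integrably admissible dilation groups}
The group $H$ is \emph{integrably admissible} if its dual action is proper and cocompact on an open co-null set $\OO$, called an \emph{essential frequency support}. The main theorem of F\"uhr and van Velthoven \cite[Theorem 5.5]{FV} concerns such groups, admissible vectors with $\wh\psi\in C_c^\infty(\OO)$, exponents $p,q\in[1,\infty]$ and weights $v$ on $H$. It states that the coorbit space is a Besov-type decomposition space, with
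\begin{equation}\label{eq:old}
\|W_\psi f\|_{L^{p,q}_v}\asymp\Big\|\big(u_i\|\cF^{-1}(\varphi_i\wh f\,)\|_{L^p}\big)_{i\in I}\Big\|_{\ell^q}.
\end{equation}
Here $(\varphi_i)$ is a partition of unity for a cover $(h_i^{-T}Q)$ of $\OO$, and $u_i=|\det h_i|^{1/2-1/q}v(h_i)$.

Coorbit theory itself requires neither the condition on $H$ nor the condition on $\wh\psi$. The first was known to suffice for the existence of integrable kernels, but its necessity was left open in \cite[Section 2]{CFT}. The second cannot simply be dropped, because for reducible $\pi$ the spaces depend on the wavelet \cite[Section 2.1]{F15}.

\subsection{Aims and contributions}
The main result consists of Theorems \ref{thm:structure} and \ref{thm:main}, which make no assumption on the closed group $H$.

The first shows that a wavelet with integrable kernel determines an essential frequency support $\OO_\psi$. Integrable admissibility is therefore equivalent to the integrability of $\pi$. The second identifies $\Co_\psi(L^{p,q}_v)$, for all $p,q\in(0,\infty]$, with a decomposition space over $\OO_\psi$ whose quasi-norm is
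\begin{equation}\label{eq:new}
\Big\|\big(u_i\big\|\cF^{-1}\big(\varphi_i\,\omega(h_i^T\cdot)\,\wh f\,\big)\big\|_{L^p(\RR^d;\CC^n)}\big)_{i\in I}\Big\|_{\ell^q}.
\end{equation}
The \emph{phase} $\omega$ is a measurable function with values in the unit sphere of $\CC^n$. It is built explicitly from $\psi$ and does not depend on $p$, $q$ or $v$. The theorem also says exactly when one may take $\omega=1$. In the Banach range, this is so if and only if $\wh\psi$ is locally in $\cF L^1$ on $\OO_\psi$, which is automatic for $\psi\in L^1(\RR^d)$. In general, no scalar phase will do (Example \ref{ex:hopf}).

Theorem \ref{thm:compact} addresses the existence of compactly supported wavelets, a question raised at the end of \cite{FV}. They exist for all polynomial weights if and only if $\OO^c$ is algebraic and the action is proper at a polynomial rate. Each condition can fail. In particular, the three-dimensional case left open in \cite{CFO} has a negative answer.

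\subsection{Related work}
\emph{Decomposition space descriptions.} For irreducible $\pi$, where the choice of wavelet is immaterial, \eqref{eq:old} is due to F\"uhr and Voigtlaender \cite{FVo}, and the quasi-Banach case to Voigtlaender \cite{Vo}. An abstract theory for reducible representations and quasi-Banach spaces is developed in \cite{VV}. The spaces of \cite{FV} are compared for different groups in \cite{FVV}. That paper also asserts that the essential frequency support is unique. Example \ref{ex:two} disproves this and locates the gap, so the dependence of $\OO_\psi$ on $\psi$ cannot be avoided.

\emph{Projections in $L^1(G)$.} The study of integrable kernels through their images under induced representations goes back to \cite{GKT,KT}. One-parameter groups are characterized in \cite{GKT}, and \cite{CFT} proves a necessary compactness condition for a class of connected abelian groups. Two themes of the present paper are familiar from operator algebras: the link between continuous fields of rank-one operators and properness \cite{Gr}, and the appearance of vector bundles when integrable vectors are compared \cite{Me}. No results from these two sources are needed.

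\emph{Vanishing moments.} For irreducible $\pi$, sufficient conditions for compactly supported wavelets are given in \cite{F15,F16,FR}. The construction in Theorem \ref{thm:compact} is taken from there, and our growth condition is modelled on \cite{FR}. The reducible case and the necessity appear to be new.

\subsection{Organization}
Section \ref{sec:wavelets} constructs $\OO_\psi$. Section \ref{sec:spaces} introduces the two scales of spaces, and Section \ref{sec:ident} identifies them. Compactly supported wavelets are treated in Section \ref{sec:compact}, and Section \ref{sec:ex} contains the examples.

\subsection{Notation and normalization}
We use $\wh f(\xi)=\cF f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ and $m(D)f=\cF^{-1}(m\wh f\,)$. The \emph{spectrum} of $f$ is $\supp\wh f$. Left Haar measure on $H$ is $dh$, and $\int a(hl)\,dh=\Delta_H(l)^{-1}\int a(h)\,dh$. On $G$ we use the left Haar measure $|\det h|^{-1}dx\,dh$, for which $\Delta_G(x,h)=\Delta_H(h)/|\det h|$. Functions on $H$ are also regarded as functions on $G$. We put $F^\sharp(g)=\overline{F(g^{-1})}$, and $z^*$ is the conjugate transpose of a column vector $z$.

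\section{Integrable wavelets and their frequency supports}\label{sec:wavelets}

\begin{definition}
A function $\psi\in L^2(\RR^d)$ is a \emph{wavelet} if there are $c,c'>0$ with
\begin{equation}\label{eq:calderon}
c\leq\int_H|\wh\psi(h^T\xi)|^2\,dh\leq c'\qquad\text{for a.e. }\xi\in\RR^d.
\end{equation}
It is \emph{integrable} if $\Delta_G^{-1/2}K_\psi\in L^1(G)$.
\end{definition}

Since
\begin{equation}\label{eq:W}
W_\psi f(\cdot,h)=|\det h|^{1/2}\cF^{-1}\big(\wh f\;\overline{\wh\psi(h^T\cdot)}\big),
\end{equation}
the admissible vectors are the wavelets with $c=c'=1$. If $w$ is any positive submultiplicative weight, then $w(g)w(g^{-1})\geq1$. The Cauchy--Schwarz inequality and $K_\psi=K_\psi^\sharp$ then give $\|\Delta_G^{-1/2}K_\psi\|_{L^1}\leq\|wK_\psi\|_{L^1}$. Thus a wavelet with $K_\psi\in L^1_w(G)$ is integrable.

\begin{definition}[\cite{FV}]
An open, co-null, $H^T$-invariant set $\OO\subset\RR^d$ is an \emph{essential frequency support} of $H$ if
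\begin{enumerate}[(i)]
\item $((C_1,C_2)):=\{h\in H: h^TC_1\cap C_2\neq\emptyset\}$ is compact for all compact $C_1,C_2\subset\OO$;
\item $\OO=H^TC$ for some compact $C\subset\OO$.
\end{enumerate}
The group $H$ is \emph{integrably admissible} if such a set exists.
\end{definition}

\subsection{A field of rank-one operators}
Let $\psi$ be an integrable wavelet. Put $k_l=|\det l|^{-1/2}\cF(K_\psi(\cdot,l))$ if $K_\psi(\cdot,l)\in L^1(\RR^d)$, and $k_l=0$ for the remaining null set of $l\in H$. Then $k_l\in C_0(\RR^d)$,
\begin{equation}\label{eq:k}
k_l(\xi)=\wh\psi(\xi)\overline{\wh\psi(l^T\xi)}\ \text{ for a.e. }(l,\xi),\qquad\text{and}\qquad\int_H\|k_l\|_\infty\Delta_H(l)^{-1/2}\,dl<\infty.
\end{equation}
For \emph{every} $\xi\in\RR^d$, define an operator on $L^2(H)$ by
\[
P_\xi a(h)=\int_Hk_l(h^T\xi)\,a(hl)\,dl.
\]
Minkowski's inequality gives
\begin{equation}\label{eq:Pnorm}
\|P_\xi\|\leq\int_H\sup_{h\in H}|k_l(h^T\xi)|\,\Delta_H(l)^{-1/2}\,dl.
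\end{equation}
Let $\lambda$ be the left regular representation of $H$. For $a\in C_c(H)$, set
\[
b_a(\xi)=\int_H\wh\psi(h^T\xi)\overline{a(h)}\,dh.
\]
Then $b_a\in L^\infty(\RR^d)$ by \eqref{eq:calderon}, and $b_a(h^T\cdot)=b_{\lambda(h)a}$.

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item The map $\xi\mapsto P_\xi$ is strongly continuous, and $P_{h^T\xi}=\lambda(h)^{-1}P_\xi\lambda(h)$.
\item For $a\in C_c(H)$, we have $\langle P_\xi a,a\rangle=|b_a(\xi)|^2$ for a.e.\ $\xi$.
\item Each $P_\xi$ is positive and has rank at most one. If $P_\xi\neq0$, then $\|P_\xi\|\geq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm $\|(P_\xi-P_{\xi'})a\|$ is at most
\[
\int_H\Big(\int_H|k_l(h^T\xi)-k_l(h^T\xi')|^2|a(hl)|^2\,dh\Big)^{1/2}dl,
\]
which tends to $0$ as $\xi'\to\xi$ by \eqref{eq:k} and two applications of dominated convergence. The covariance relation is immediate from the definition.

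Put $e_\xi(h)=\wh\psi(h^T\xi)$. By \eqref{eq:k} and Fubini's theorem, $P_\xi=\langle\cdot,e_\xi\rangle e_\xi$ for a.e.\ $\xi$, which gives (ii). Moreover, $\|e_\xi\|^2\geq c$ for a.e.\ $\xi$. Hence, for a dense set of $\xi$ and all $a,a'\in L^2(H)$, the vectors $P_\xi a$ and $P_\xi a'$ are linearly dependent and $\|P_\xi a\|^2\geq c\langle P_\xi a,a\rangle\geq0$. These properties pass to strong limits, and (iii) follows.
\end{proof}

\subsection{Necessity of integrable admissibility}

\begin{theorem}\label{thm:structure}
Let $H\leq\GL$ be closed and let $\psi$ be an integrable wavelet. Then
\[
\OO_\psi:=\{\xi\in\RR^d:P_\xi\neq0\}
\]
is an essential frequency support of $H$. Consequently, $H$ has an integrable admissible vector if and only if it is integrably admissible.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:P} and its proof, $\OO:=\OO_\psi$ is open, invariant and co-null.

\textbf{Step 1.} (Properness). The sets $((C_1,C_2))$ are closed. It therefore suffices to show that $(h_n)$ is relatively compact whenever $\xi_n\to\xi\in\OO$ and $h_n^T\xi_n\to\xi'\in\OO$. Choose $a,a'$ such that $y=P_\xi a$ and $y'=P_{\xi'}a'$ are non-zero. Then $y_n:=P_{\xi_n}a\to y$ and $y_n':=P_{h_n^T\xi_n}a'\to y'$. Both $y_n$ and $\lambda(h_n)y_n'$ lie in the range of $P_{\xi_n}$, so $|\langle y_n,\lambda(h_n)y_n'\rangle|=\|y_n\|\|y_n'\|$. It follows that
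\[
|\langle y,\lambda(h_n)y'\rangle|\to\|y\|\|y'\|>0.
\]
The matrix coefficients of $\lambda$ vanish at infinity, so $(h_n)$ is relatively compact.

\textbf{Step 2.} (Cocompactness). If $\xi\notin\OO$, then the locally integrable kernel of $P_\xi$ vanishes, that is, $k_l(h^T\xi)=0$ for a.e.\ $(h,l)$. By continuity in $h$, we get $k_l(\xi)=0$ for a.e.\ $l$. Applying this to a countable dense subset of $\OO^c$ shows that $k_l$ vanishes on $\OO^c$ for a.e.\ $l$.

Consider the compact sets $C_n=\{\xi:|\xi|\leq n,\ \dist(\xi,\OO^c)\geq1/n\}$. Since $k_l\in C_0(\RR^d)$, dominated convergence yields an $n$ with
\[
\int_H\sup_{\xi\notin C_n}|k_l(\xi)|\,\Delta_H(l)^{-1/2}\,dl<c.
\]
If the orbit of $\xi$ misses $C_n$, then $\|P_\xi\|<c$ by \eqref{eq:Pnorm}, and so $P_\xi=0$. Thus $\OO=H^TC_n$.

The remaining implication is known. Every essential frequency support $\OO$ carries an admissible vector $\theta$ with $\wh\theta\in C_c^\infty(\OO)$, and such a vector is integrable; see \cite{CFT} and \cite[Theorem 2.7, Proposition 2.19]{FV}.
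\end{proof}

\begin{lemma}\label{lem:cont}
If $\wh\psi$ is continuous on an open invariant set $E$, then a point $\xi\in E$ lies in $\OO_\psi$ if and only if $\wh\psi(h^T\xi)\neq0$ for some $h\in H$.
\end{lemma}
\begin{proof}
Each $b_a$ is continuous on $E$, so Lemma \ref{lem:P}(ii) holds at every $\xi\in E$. Since $P_\xi$ is positive, it vanishes if and only if $b_a(\xi)=0$ for all $a\in C_c(H)$.
\end{proof}

\section{Coorbit spaces and twisted decomposition spaces}\label{sec:spaces}

\subsection{Coorbit spaces}
Let $p,q\in(0,\infty]$. Let $v:H\to(0,\infty)$ be continuous with $v(hl)\leq v(h)v_0(l)$ for a continuous submultiplicative $v_0$. The space $Y=L^{p,q}_v(G)$ has the quasi-norm
\[
\|F\|_Y=\big\|h\mapsto v(h)|\det h|^{-1/q}\|F(\cdot,h)\|_{L^p}\big\|_{L^q(H)}.
\]
The right translations $R_gF=F(\cdot\,g)$ satisfy $\|R_{(x,h)}\|_{Y\to Y}\leq w_1(h):=v_0(h^{-1})\Delta_G(h)^{-1/q}$.

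\begin{definition}
A \emph{control pair} $(r,w)$ consists of $r\in(0,1]$ and a continuous submultiplicative $w:H\to(0,\infty)$ with $w(h)=\Delta_G(h)^{-1/r}w(h^{-1})$. It \emph{controls} $Y$ if $r\leq\min(p,q)$ and $\|R_{(x,h)}\|_{Y\to Y}\leq w(h)$.
\end{definition}

Every $Y$ is controlled by some pair: take $w(h)=\max\{w_1(h),\Delta_G(h)^{-1/r}w_1(h^{-1})\}$. Every pair $(r,w)$ controls $L^r_w=L^{r,r}_w$.

Fix a symmetric, open, relatively compact unit neighborhood $U\subset G$. Let $\cM^LF(g)=\esssup_{gU}|F|$ and, for continuous $K$, let $\cM K(g)=\sup_{UgU}|K|$. Following \cite{FG} for $r=1$ and \cite{VV} for $r<1$, define a space $X$ of measurable functions and a space $\cA$ of continuous functions by
\begin{align*}
\|F\|_X&=\|F\|_Y,&\|K\|_{\cA}&=\|K\|_{L^1_w}&&\text{if }r=1,\\
\|F\|_X&=\|\cM^LF\|_Y,&\|K\|_{\cA}&=\|\cM K\|_{L^r_w}&&\text{if }r<1.
\end{align*}
In both cases $\cA\subset L^1_w$, because $\ell^r\subset\ell^1$. We recall the proof of the standard convolution relation.

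\begin{lemma}[\cite{FG,VV}]\label{lem:conv}
If $(r,w)$ controls $Y$, then $\big\||F|*|K|\big\|_X\lesssim\|F\|_X\|K\|_{\cA}$.
\end{lemma}
\begin{proof}
We have $|F|*|K|=\int_GR_y|F|\,|K(y^{-1})|\,dy$, and inversion is isometric on $L^r_w$. This settles the case $r=1$. If $r<1$, cover $G$ with bounded overlap by sets $y_kU_0$, where $U_0$ is a symmetric unit neighborhood with $U_0^2\subset U$. Splitting the integral accordingly gives
\[
\cM^L(|F|*|K|)\lesssim\sum_k\Big(\inf_{y\in y_kU_0}\cM K(y^{-1})\Big)R_{y_k}\cM^LF.
\]
The claim follows from the subadditivity of $\|\cdot\|_Y^r$.
\end{proof}

\begin{definition}
Let $(r,w)$ control $Y$ and let $\psi$ be a wavelet with $K_\psi\in\cA$. The \emph{coorbit space} $\Co_\psi(Y)$ is the space $X*K_\psi$ with the quasi-norm of $X$.
\end{definition}

For admissible $\psi$ we have $K_\psi*K_\psi=K_\psi$, and hence $\Co_\psi(Y)=\{F\in X:F*K_\psi=F\}$. By the correspondence principle \cite{FG,VV}, \cite[Proposition 3.3]{FV}, this is the isometric image under $W_\psi$ of the coorbit space as usually defined. Working with the image spares us the choice of a reservoir of distributions. A function $f\in L^2(\RR^d)$ is represented by $W_\psi f$.

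\subsection{Local Fourier algebras}
For a function $g$ on $\RR^d$, let $\|g\|_{W^p}$ be the $\ell^p$-quasi-norm of $(\|g\|_{L^\infty(n+[0,1)^d)})_{n\in\mathbb{Z}^d}$. If $r\leq\min(1,p)$, then $\ell^p*\ell^r\subset\ell^p$, so that
\begin{equation}\label{eq:young}
\big\||g|*|g'|\big\|_{W^p}\lesssim\|g\|_{W^p}\|g'\|_{W^r}.
\end{equation}
For tempered distributions with spectrum in a fixed compact set, the Plancherel--P\'olya inequality \cite[Section 1.4.1]{Tr} gives
\begin{equation}\label{eq:PP}
\|g\|_{W^p}\asymp\|g\|_{L^p}.
\end{equation}
For open $\Omega\subset\RR^d$, let $\FL(\Omega)$ consist of those $m\in L^2_{\mathrm{loc}}(\Omega)$ with $\cF^{-1}(\chi m)\in L^r$ for all $\chi\in C_c^\infty(\Omega)$. By \eqref{eq:young} and \eqref{eq:PP}, this is an algebra containing $C^\infty(\Omega)$. Its elements have continuous representatives, which we always use. Membership is a local property, and is compatible with complex conjugation and linear changes of variables.

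The next lemma is a Wiener--L\'evy theorem; for $r<1$ such results go back to \.Zelazko \cite{Ze}. The proof follows Newman \cite{Ne}.

\begin{lemma}\label{lem:wiener}
If $m\in\FL(\Omega)$ is strictly positive, then $m^{-1/2}\in\FL(\Omega)$. If $m\in\FL(\Omega)$ has no zeros, then $1/m\in\FL(\Omega)$.
\end{lemma}
\begin{proof}
The second claim follows from the first, applied to $|m|^2$. Let $m>0$ and $\chi\in C_c^\infty(\Omega)$. Choose $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ near $\supp\chi$, and put $g=\cF^{-1}(\chi_1m)\in W^r$. Take $\rho$ with $0\leq\wh\rho\in C_c^\infty$ and $\rho(0)=1$. Then $g_\varepsilon=\rho(\varepsilon\cdot)g\to g$ in $W^r$. The function $\wh g_\varepsilon$ is a mollification of $\chi_1m$, so it is smooth, and $\wh g_\varepsilon\geq c_0$ near $\supp\chi$ for some $c_0>0$ and all small $\varepsilon$. For small $\varepsilon$,
\[
\chi m^{-1/2}=\sum_{k\geq0}\binom{-1/2}{k}\chi\,\wh g_\varepsilon^{\,-k-1/2}(\wh g-\wh g_\varepsilon)^k.
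\]
Fix an integer $N>d/r$. The derivatives of $\chi\wh g_\varepsilon^{\,-k-1/2}$ up to order $N$ are $O_\varepsilon((k+1)^Nc_0^{-k})$. By \eqref{eq:young}, the inverse Fourier transform of the $k$-th term has $W^r$-quasi-norm $O_\varepsilon\big((k+1)^N(B\|g-g_\varepsilon\|_{W^r}/c_0)^k\big)$, where $B=B(d,r)$. For small $\varepsilon$ these numbers are $r$-summable.
\end{proof}

\subsection{Twisted decomposition spaces}\label{sec:twisted}
Let $\OO$ be an essential frequency support. We fix the following data.
\begin{enumerate}[(a)]
\item A well-spread family $(h_i)_{i\in I}$ in $H$. Thus $H=\bigcup_ih_iV$ for a compact unit neighborhood $V$, and the sets $h_iV_0$ are disjoint for some unit neighborhood $V_0$. For each compact $L\subset H$, the sets $h_iL$ then have bounded overlap.
\item Bounded open sets $Q,\Omega$ with $\overline Q\subset\Omega$ and $\overline\Omega\subset\OO$.
\item Functions $0\leq\varphi_i\in C_c^\infty(h_i^{-T}Q)$ with $\sum_i\varphi_i=1$ on $\OO$, such that each derivative of $\varphi_i(h_i^{-T}\cdot)$ is bounded uniformly in $i$.
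\end{enumerate}
As in \cite[Theorem 4.12]{FV}, for $Q$ large enough one may take $\varphi_i(\xi)=\int_{U_i}|\wh\theta(h^T\xi)|^2dh$, where $\theta$ is admissible, $\wh\theta\in C_c^\infty(\OO)$, and the sets $U_i\subset h_iV$ partition $H$. By properness, the family $(h_i^{-T}\Omega)$ is locally finite in $\OO$. We write
\[
m^{(i)}=m(h_i^T\cdot),\qquad u_i=|\det h_i|^{1/2-1/q}v(h_i).
\]
The \emph{Besov-type decomposition space} $\DD=\DD(\mathcal Q,L^p,\ell^q_u)$ of the cover $\mathcal Q=(h_i^{-T}Q)$ consists of all $f$ such that $\wh f$ is a distribution on $\OO$ and the right-hand side of \eqref{eq:old} is finite.

If $g\in L^p$ has compact spectrum and $m$ is in $\FL$ near it, then $m(D)g$ means $\cF^{-1}(\chi m)*g$, for any smooth cut-off $\chi$ equal to $1$ near the spectrum.

\begin{definition}
A \emph{phase} is a measurable map $\omega:\Omega\to\CC^n$ with $|\omega|=1$ such that, for each $h\in H$, the matrix $\omega\,\omega(h^T\cdot)^*$ has entries in $\FL(\Omega\cap h^{-T}\Omega)$.

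The \emph{twisted decomposition space} $\DD_\omega$ consists of the families $g=(g_i)_{i\in I}$ of $\CC^n$-valued functions such that $g_i$ has spectrum in $h_i^{-T}\overline Q$, the quasi-norm $\|g\|_{\DD_\omega}=\|(u_i\|g_i\|_{L^p})_i\|_{\ell^q}$ is finite, and
\begin{equation}\label{eq:glue}
g_i=\sum_{j\in I}\big(\varphi_i\,\omega^{(i)}\omega^{(j)*}\big)(D)\,g_j\qquad(i\in I).
\end{equation}
\end{definition}

The sums in \eqref{eq:glue} are finite. For $f\in L^2(\RR^d)$, the family
\[
J_\omega f=\big((\varphi_i\omega^{(i)})(D)f\big)_{i\in I}
\]
satisfies \eqref{eq:glue}, and its quasi-norm is \eqref{eq:new}. A phase need not be continuous anywhere. If it is regular, the twist disappears.

\begin{lemma}\label{lem:untwist}
If $\omega$ has entries in $\FL(\Omega)$, then $J_\omega:\DD\to\DD_\omega$ is an isomorphism. In particular, $\DD_1$ is the space $\DD$.
\end{lemma}
\begin{proof}
For any distribution $\wh f$ on $\OO$, the functions $g_i=\omega^{(i)}(D)\varphi_i(D)f$ are defined as soon as all $\varphi_i(D)f$ lie in $L^p$. They satisfy \eqref{eq:glue} and $\omega^{(i)*}(D)g_i=\varphi_i(D)f$. After the substitution $x\mapsto h_ix$, \eqref{eq:young} and \eqref{eq:PP} give $\|g_i\|_{L^p}\asymp\|\varphi_i(D)f\|_{L^p}$ uniformly in $i$. Given $g\in\DD_\omega$, the sum $f=\sum_j\omega^{(j)*}(D)g_j$ is locally finite on the Fourier side, and \eqref{eq:glue} says that $J_\omega f=g$.
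\end{proof}

\section{Identification for arbitrary wavelets}\label{sec:ident}

Let $\cK$ be the class of continuous $\Phi:G\to\CC$ that vanish for $h$ outside a compact set and satisfy $|\Phi(x,h)|\lesssim_N(1+|x|)^{-N}$ for all $N$. It is contained in $\cA$ and in $X$, and it is stable under $\Phi\mapsto\Phi^\sharp$ and under taking local suprema.

\subsection{Transfer between the group and the cover}
Let $Z$ be the space of families $g=(g_i)_{i\in I}$ of measurable functions on $\RR^d$ with
\[
\|g\|_Z=\Big\|\big(u_i|\det h_i|^{1/p}\|g_i(h_i\cdot)\|_{W^p}\big)_i\Big\|_{\ell^q}<\infty.
\]
If each $g_i$ has spectrum in $h_i^{-T}\overline\Omega$, then $\|g\|_Z\asymp\|(u_i\|g_i\|_{L^p})_i\|_{\ell^q}$ by \eqref{eq:PP}.

\begin{lemma}\label{lem:transfer}
Let $(r,w)$ control $Y$ and let $\Phi\in\cK$. The following operators are bounded, and remain so when their integral kernels are replaced by their moduli:
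\begin{enumerate}[(i)]
\item $\mathsf C_\Phi:X\to Z$, where $(\mathsf C_\Phi F)_i=|\det h_i|^{-1/2}(F*\Phi)(\cdot,h_i)$;
\item $\mathsf E_\Phi:Z\to X$, where $\mathsf E_\Phi g=\sum_i|\det h_i|^{-1/2}\int_{\RR^d}g_i(y)\,\Phi((y,h_i)^{-1}\cdot)\,dy$;
\item $(g_i)\mapsto(\cF^{-1}m_i*g_i)$ on $Z$, provided that $\cF^{-1}(m_i(h_i^{-T}\cdot))$ is bounded in $W^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $F,g_i,\Phi\geq0$. For compact $L\subset H$ and $h\in h_iL$,
\begin{equation}\label{eq:weight}
v(h)|\det h|^{-1/q}\asymp u_i|\det h_i|^{-1/2}.
\end{equation}

(i) Let $y,z$ lie in the same unit cube and let $l\in V$. Then $(h_iy,h_i)=(h_iz,h_il)\,t$, where $t=(l^{-1}(y-z),l^{-1})$ belongs to a fixed compact set $B\subset G$. With $\Phi'=\sup_{t\in B}\Phi(\cdot\,t)\in\cK$, we obtain $(F*\Phi)(h_iy,h_i)\leq(F*\Phi')(h_iz,h_il)$. Hence
\[
|\det h_i|^{1/p}\|(F*\Phi)(h_i\cdot,h_i)\|_{W^p}\leq\|(F*\Phi')(\cdot,h)\|_{L^p}\qquad(h\in h_iV).
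\]
Multiply by \eqref{eq:weight} and take $L^q$-norms over $h_iV$. Bounded overlap and Lemma \ref{lem:conv} give $\|\mathsf C_\Phi F\|_Z\lesssim\|F*\Phi'\|_Y\lesssim\|F\|_X$.

(ii) At the point $(h_ix,h)$, the $i$-th term equals $|\det h_i|^{1/2}\int g_i(h_iy)\Phi(x-y,h_i^{-1}h)\,dy$. It vanishes unless $h\in h_iL$, for a fixed compact $L$. By \eqref{eq:young}, for fixed $h$ the $i$-th term has $L^p$-norm $\lesssim|\det h_i|^{1/2+1/p}\|g_i(h_i\cdot)\|_{W^p}$. Now \eqref{eq:weight} and bounded overlap give $\|\mathsf E_\Phi g\|_Y\lesssim\|g\|_Z$. For $r<1$, use in addition $\cM^L\mathsf E_\Phi g\leq\mathsf E_{\cM^L\Phi}\,g$.

(iii) This is \eqref{eq:young} after the substitution $x\mapsto h_ix$.
\end{proof}

By dominated convergence, these operators map a sequence that converges almost everywhere and is dominated by an element of the domain to a sequence of the same kind, with the expected limit. The same holds for $F\mapsto F*K$ with $K\in\cA$, and for compositions of such operators. We refer to this as passing to the limit \emph{by truncation}. It replaces density arguments and applies equally when $p$ or $q$ is infinite.

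\subsection{The phase of a wavelet}
Let $\psi$ be a wavelet with $K_\psi\in\cA$. It is integrable, so we may choose the data of Section \ref{sec:twisted} for $\OO=\OO_\psi$. Given $a\in C_c(H)$ and $\chi\in C_c^\infty(\RR^d)$, put
\begin{equation}\label{eq:eta}
\Phi(x,h)=|\det h|^{1/2}\,\cF^{-1}\chi(x)\,\overline{a(h)},\qquad\eta=\int_G\Phi(g)\pi(g)\psi\,dg.
\end{equation}
Then $\Phi\in\cK$, and direct computation gives, for $f\in L^2(\RR^d)$,
\begin{equation}\label{eq:etaid}
\wh\eta=\chi b_a,\qquad W_\psi\eta=\Phi*K_\psi,\qquad W_\eta f=W_\psi f*\Phi^\sharp.
\end{equation}

\begin{proposition}\label{prop:phase}
\begin{enumerate}[(i)]
\item For $a,a'\in C_c(H)$ and $h\in H$, the functions $b_{a'}(h^T\cdot)\overline{b_a}$ and $\wh\psi(h^T\cdot)\overline{b_a}$ belong to $\FL(\RR^d)$.
\item There are $a_1,\dots,a_n\in C_c(H)$ such that $b=(b_{a_1},\dots,b_{a_n})^T$ is bounded away from zero on $\Omega$. For any such choice, $1/|b|\in\FL(\Omega)$, and $\omega=\overline b/|b|$ is a phase.
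\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since $b_a(h^T\cdot)=b_{\lambda(h)a}$, a change of variables reduces the claim to $h=\mathrm{Id}$. Let $\Phi,\eta$ and $\Phi',\eta'$ be given by \eqref{eq:eta} for $(a,\chi)$ and $(a',\chi')$, and let $X_0$ be the space $X$ of $Y=L^r_w$. For $f\in\{\psi,\eta'\}$ we have $W_\psi f\in X_0$, by \eqref{eq:etaid} and Lemma \ref{lem:conv}. Apply Lemma \ref{lem:transfer}(i) to a well-spread family containing $\mathrm{Id}$. This gives
\[
\cF^{-1}\big(\wh f\;\overline{\chi b_a}\big)=W_\eta f(\cdot,\mathrm{Id})=(W_\psi f*\Phi^\sharp)(\cdot,\mathrm{Id})\in W^r.
\]
As $\chi$ and $\chi'$ are arbitrary, (i) follows.

(ii) The open sets $\{\xi:\langle P_\xi a,a\rangle>0\}$, $a\in C_c(H)$, cover $\OO_\psi$, so finitely many of them cover $\overline\Omega$. Lemma \ref{lem:P}(ii) gives the lower bound. By (i), $|b|^2\in\FL(\Omega)$, and so $1/|b|\in\FL(\Omega)$ by Lemma \ref{lem:wiener}. The entries of $\omega\,\omega(h^T\cdot)^*$ are $\overline{b_{a_j}}\,b_{a_k}(h^T\cdot)/(|b|\,|b(h^T\cdot)|)$, and (i) applies again.
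\end{proof}

\subsection{Isomorphism}

\begin{theorem}\label{thm:main}
Let $H\leq\GL$ be any closed subgroup, let $(r,w)$ be a control pair, and let $\psi$ be any wavelet with $K_\psi\in\cA$. Form the decomposition spaces over $\OO_\psi$, and let $\omega$ be the phase of Proposition \ref{prop:phase}.
\begin{enumerate}[(i)]
\item For every $Y=L^{p,q}_v(G)$ controlled by $(r,w)$, there is an isomorphism of quasi-normed spaces
\[
T:\Co_\psi(Y)\to\DD_\omega.
\]
For $f\in L^2(\RR^d)$, the conditions $W_\psi f\in X$, $W_\psi f\in\Co_\psi(Y)$ and $J_\omega f\in\DD_\omega$ are equivalent, and they imply $TW_\psi f=J_\omega f$. In particular, $\|W_\psi f\|_X$ is equivalent to \eqref{eq:new}.
\item Assertion {\rm(i)} holds with $\omega$ replaced by $1$, that is, with the space $\DD(\mathcal Q,L^p,\ell^q_u)$, if and only if $\wh\psi\in\FL(\OO_\psi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step 1.} (The operators). Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline Q$. Let $\Phi_k,\eta_k$ be given by \eqref{eq:eta} for $(a_k,\chi)$, and put $s=\chi/|b|$, so that $\cF^{-1}s\in W^r$. Define $T:X\to Z^n$ and $S:Z^n\to X*K_\psi$ by
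\[
(TF)_{i,k}=(\varphi_is^{(i)})(D)\big(\mathsf C_{\Phi_k^\sharp}F\big)_i,\qquad
Sg=\sum_{k=1}^n\mathsf E_{\Phi_k}\big((s^{(i)}(D)g_{i,k})_i\big)*K_\psi.
\]
Both are bounded by Lemmas \ref{lem:conv} and \ref{lem:transfer}; here we use \eqref{eq:young} and condition (c) on $(\varphi_i)$.

\textbf{Step 2.} (Square-integrable functions). Let $f\in L^2(\RR^d)$ with $W_\psi f\in X$. By \eqref{eq:W} and \eqref{eq:etaid}, $(\mathsf C_{\Phi_k^\sharp}W_\psi f)_i=(\chi\overline{b_{a_k}})^{(i)}(D)f$. Since $\chi^{(i)}=1$ on $\supp\varphi_i$,
\begin{equation}\label{eq:TW}
TW_\psi f=J_\omega f.
\end{equation}
Next let $g\in Z$ have finitely many non-zero components, all in $L^1$. By Fubini's theorem and \eqref{eq:etaid},
\[
\mathsf E_{\Phi_k}g*K_\psi=W_\psi\Big(\sum_i|\det h_i|^{-1/2}\int g_i(y)\pi(y,h_i)\eta_k\,dy\Big)=W_\psi\Big(\sum_i(\chi b_{a_k})^{(i)}(D)g_i\Big).
\]
As $\omega^*=b^T/|b|$, it follows that
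\begin{equation}\label{eq:S}
Sg=W_\psi\Big(\sum_i(\chi^2\omega^*)^{(i)}(D)g_i\Big)
\end{equation}
for $g\in Z^n$ with finitely many non-zero components, all in $L^1$. By truncation, \eqref{eq:S} also holds if these components are in $L^2$ instead.

Suppose now that $f\in L^2(\RR^d)$ and $J_\omega f\in Z^n$. By \eqref{eq:S}, the restriction of $J_\omega f$ to a finite set $I'\subset I$ is mapped by $S$ to $W_\psi(\sum_{i\in I'}\varphi_i(D)f)$. Since $\OO_\psi$ is co-null, $\sum_{i\in I'}\varphi_i(D)f\to f$ in $L^2$ as $I'$ increases to $I$. Hence
\begin{equation}\label{eq:SJ}
SJ_\omega f=W_\psi f.
\end{equation}
Equations \eqref{eq:TW} and \eqref{eq:SJ} prove the assertions of (i) about $L^2(\RR^d)$.

\textbf{Step 3.} (General elements). If $F$ is bounded with compact support, then $F*K_\psi\in X$ is the wavelet transform of $\int F(g)\pi(g)\psi\,dg\in L^2$. Step 2 gives $ST(F*K_\psi)=F*K_\psi$. By truncation this holds for all $F\in X$, so $ST$ is the identity on $\Co_\psi(Y)$.

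For $g$ as in \eqref{eq:S}, equation \eqref{eq:TW} yields
\[
(TSg)_i=\sum_j\big(\varphi_i\omega^{(i)}(\chi^2\omega^*)^{(j)}\big)(D)g_j.
\]
For each $i$, the right-hand side is a finite sum of convolutions with integrable functions whose spectra lie in $\supp\varphi_i$. The components of any $g\in Z^n$ are bounded, so the formula extends to $Z^n$ by truncation. Comparison with \eqref{eq:glue} shows that $\DD_\omega=\{g\in Z^n:TSg=g\}$. For $F\in\Co_\psi(Y)$ we have $TS(TF)=TF$. Thus $T$ maps $\Co_\psi(Y)$ into $\DD_\omega$, and $S$ is its inverse. This proves (i).

\textbf{Step 4.} (Removing the phase). Suppose that $\wh\psi\in\FL(\OO_\psi)$, and let $\xi\in\Omega$. By Lemma \ref{lem:cont}, there is $h\in H$ such that $\wh\psi(h^T\cdot)$ has no zeros near $\xi$. Dividing $\wh\psi(h^T\cdot)\overline{b_{a_k}}$ by this function, we see from Proposition \ref{prop:phase}(i) and Lemma \ref{lem:wiener} that $b_{a_k}$ is in $\FL$ near $\xi$. So $\omega$ has entries in $\FL(\Omega)$, and Lemma \ref{lem:untwist} applies.

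Conversely, suppose that (i) holds with $\omega=1$. Take $Y=L^r_w$ and $f=\psi$. Then $W_\psi\psi\in X$, so $\varphi_i(D)\psi\in L^r$ for all $i$. This implies $\wh\psi\in\FL(\OO_\psi)$.
\end{proof}

The following consequence contains \cite[Theorem 5.5]{FV}. Indeed, an admissible $\psi$ with $\wh\psi\in C_c^\infty(\OO)$ has $K_\psi\in\cK$, and its Calder\'on integral is continuous on $\OO$, so that $\OO_\psi=\OO$.

\begin{corollary}\label{cor:L1}
Let $\psi$ be a wavelet with $K_\psi\in\cA$. Assume that $r=1$ and $\psi\in L^1(\RR^d)$, or that $r$ is arbitrary and $\wh\psi$ is smooth. Then $\OO_\psi=H^T\{\wh\psi\neq0\}$, and $\Co_\psi(Y)$ is the space $\DD(\mathcal Q,L^p,\ell^q_u)$ over $\OO_\psi$ for every $Y$ controlled by $(r,w)$.

If $(r,w)$ controls $L^1_v$ for $v=|\det|^{1/2}$, then two such wavelets define equivalent quasi-norms $\|W_\psi\cdot\|_X$ on $L^2(\RR^d)$ for all these $Y$ if and only if their sets $\OO_\psi$ agree.
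\end{corollary}
\begin{proof}
In view of Lemma \ref{lem:cont} and Theorem \ref{thm:main}, it remains to recover $\OO_\psi$ from the spaces. For $p=q=1$ and $v=|\det|^{1/2}$ we have $u_i=1$. If $f\in L^2\cap\DD$, then $\wh f=\sum_i\varphi_i\wh f$ converges uniformly, so $\wh f$ is continuous and vanishes off $\OO_\psi$. Since $\cF^{-1}C_c^\infty(\OO_\psi)\subset\DD$, the common zero set of these Fourier transforms is $\OO_\psi^c$.
\end{proof}

\section{Compactly supported wavelets}\label{sec:compact}
Let $\OO=H^TC$ be an essential frequency support, with $C$ compact. Note that $0\notin\OO$, since otherwise $H$ would be compact and $\OO$ bounded. For $h\in H$ and $\xi\in\OO$, put
\[
\nu(h)=\max(\|h\|,\|h^{-1}\|),\qquad\delta(\xi)=\dist(\xi,\OO^c),\qquad\gamma(\xi)=|\xi|+\delta(\xi)^{-1}.
\]
Then $\gamma(\xi)\geq\max(|\xi|,|\xi|^{-1})$. A weight on $H$ is \emph{polynomially bounded} if it is $O(\nu^N)$ for some $N$.

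\begin{lemma}\label{lem:cone}
There is $\kappa_0\geq0$ such that, for all $t>0$ and $\xi\in C$, we can write $t\xi=l^T\xi'$ with $\xi'\in C$, $l\in H$ and $\nu(l)\lesssim\max(t,1/t)^{\kappa_0}$. In particular, $\OO$ is a cone.
\end{lemma}
\begin{proof}
Choose $t_0>1$ with $C':=[1/t_0,t_0]C\subset\OO$. Then $C'\subset L^TC$ for the compact set $L=((C,C'))$. Write $t$ as a product of $k\leq1+|\log t|/\log t_0$ factors in $[1/t_0,t_0]$. Induction on $k$ gives $l\in L^k$.
\end{proof}

We use two facts from analytic geometry. First, on a bounded subset of $\CC^d$, the common zero set of a family of entire functions is that of a finite subfamily \cite[Section 5.7]{Ch}. Second, if $\sigma$ is real analytic on an open set and has a non-empty zero set $\mathcal Z$, then on each compact subset $|\sigma|\gtrsim\dist(\cdot,\mathcal Z)^\beta$ for some $\beta>0$ \cite{Lo}.

\begin{theorem}\label{thm:compact}
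The following assertions are equivalent:
\begin{enumerate}[(i)]
\item There are $N>d/2$ and a compactly supported wavelet $\psi$ with $\nu^NK_\psi\in L^1(G)$ and $\OO_\psi=\OO$.
\item The set $\OO^c$ is the zero set of a real polynomial, and there is $\kappa>0$ such that
\begin{equation}\label{eq:growth}
\nu(h)\lesssim\gamma(h^T\xi)^\kappa\qquad(h\in H,\ \xi\in C).
\end{equation}
\item For every control pair $(r,w)$ with $w$ polynomially bounded, there is a wavelet $\psi\in C_c^\infty(\RR^d)$ with $K_\psi\in\cA$ and $\OO_\psi=\OO$.
\end{enumerate}
Moreover, $\OO_\psi^c$ is algebraic for every compactly supported integrable wavelet $\psi$.
\end{theorem}
\begin{proof}
The function $\Delta_H^{\pm1}$ is polynomially bounded, being a determinant of the adjoint action. So (iii) implies (i), on taking $r=1$ and $w=\nu^d\max(1,\Delta_G^{-1})$.

\textbf{Step 1.} (Algebraicity). Let $\psi$ be a compactly supported integrable wavelet. By Lemma \ref{lem:cont}, $\OO_\psi^c$ is the common real zero set of the entire functions $\wh\psi(h^T\cdot)$. It is a cone by Lemma \ref{lem:cone}, so it is also the common zero set of their homogeneous Taylor components. By Hilbert's basis theorem finitely many components suffice, and we take the sum of their squared moduli.

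\textbf{Step 2.} ((i) implies \eqref{eq:growth}). Put $\varepsilon=N-d/2$. Then $\int\nu(l)^\varepsilon\|k_l\|_\infty dl\leq\|\nu^NK_\psi\|_{L^1}$. For $a\in C_c(H)$, the relation $hl\in\supp a$ implies $\nu(h)\lesssim\nu(l)$, and therefore
\[
|\wh\psi(h^T\xi)\,b_a(\xi)|=\Big|\int_Hk_l(h^T\xi)a(hl)\,dl\Big|\lesssim\nu(h)^{-\varepsilon}.
\]
Finitely many of the continuous functions $b_a$ have no common zero on $C$. Thus
\begin{equation}\label{eq:decay}
|\wh\psi(h^T\xi)|\lesssim\nu(h)^{-\varepsilon}\qquad(h\in H,\ \xi\in C).
\end{equation}
Choose $l_1,\dots,l_m\in H$ such that the zeros of $\sigma=\sum_j|\wh\psi(l_j^T\cdot)|^2$ in the ball $\{|\zeta|<2\}$ are exactly the points of $\OO^c$ in that ball. Then $\sigma\gtrsim\delta^\beta$ on the unit sphere. If $\xi\in C$ and $|h^T\xi|=1$, then \eqref{eq:decay} gives $\sigma(h^T\xi)\lesssim\nu(h)^{-2\varepsilon}$, and so
\begin{equation}\label{eq:sphere}
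\nu(h)\lesssim\delta(h^T\xi)^{-\beta/(2\varepsilon)}.
\end{equation}
For general $\zeta=h^T\xi$, put $t=1/|\zeta|$ and write $t\xi=l^T\xi'$ as in Lemma \ref{lem:cone}, so that $\nu(l)\lesssim\gamma(\zeta)^{\kappa_0}$. The unit vector $t\zeta=(lh)^T\xi'$ satisfies $\delta(t\zeta)=\delta(\zeta)/|\zeta|\geq\gamma(\zeta)^{-2}$. Applying \eqref{eq:sphere} to $lh$ gives $\nu(h)\leq\nu(l)\nu(lh)\lesssim\gamma(\zeta)^{\kappa_0+\beta/\varepsilon}$.

\textbf{Step 3.} ((ii) implies (iii)). A well-spread family in $H$ is also separated in $\GL$, whose Haar measure is $|\det A|^{-d}dA$. Hence, for $M>2d^2$,
\begin{equation}\label{eq:volume}
\int_H\nu(h)^{-M}dh\lesssim\sum_i\nu(h_i)^{-M}\lesssim\int_{\GL}\nu(A)^{d^2-M}dA<\infty.
\end{equation}
Let $\Theta$ be a real polynomial with zero set $\OO^c$. Take $\rho\in C_c^\infty(\RR^d)$ with $\wh\rho>0$, for example the product of a Gaussian and a non-zero positive definite test function. Fix integers $M>2d^2$ and $m\geq M+d+1+\kappa(2M+d)$, and define $\psi\in C_c^\infty(\RR^d)$ by $\wh\psi=\Theta^m\wh\rho$. The Schwartz function $\wh\psi$ vanishes to order $m$ on $\OO^c$. Taylor's formula gives $|\partial^\alpha\wh\psi|\lesssim\gamma^{M-m}$ on $\OO$ for $|\alpha|\leq M$.

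By \eqref{eq:growth}, $|\wh\psi(h^T\xi)|^2\lesssim\nu(h)^{-M}$ for $\xi\in C$. So the integral in \eqref{eq:calderon} is continuous and positive on $C$. As it is $H^T$-invariant, $\psi$ is a wavelet.

For $\zeta=l^T\xi$ with $\xi\in C$, \eqref{eq:growth} gives $\nu(h)\leq\nu(l)\nu(lh)\lesssim(\gamma(\zeta)\gamma(h^T\zeta))^\kappa$. Thus, for $|\alpha|\leq M$,
\[
\big|\partial_\zeta^\alpha\big(\wh\psi(\zeta)\overline{\wh\psi(h^T\zeta)}\big)\big|\lesssim\nu(h)^M\big(\gamma(\zeta)\gamma(h^T\zeta)\big)^{M-m}\lesssim\nu(h)^{-M-d}(1+|\zeta|)^{-d-1}.
\]
By \eqref{eq:W}, $|K_\psi(x,h)|\lesssim(|x|+\nu(h))^{-M}$. The quantity $|x|+\nu(h)$ changes by a bounded factor when $(x,h)$ is multiplied on either side by an element of $U$. So $\cM K_\psi$ obeys the same bound, and \eqref{eq:volume} shows that $K_\psi\in\cA$ once $M$ is large. Finally, $\OO_\psi=\OO$ by Lemma \ref{lem:cont}.
\end{proof}

By Corollary \ref{cor:L1}, the wavelets in (iii) characterize the untwisted decomposition spaces.

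\section{Examples and applications}\label{sec:ex}

\begin{example}[Two frequency supports]\label{ex:two}
For $\alpha,\beta\in\RR$, consider
\[
H=\{\diag(s,t,s^\alpha t^\beta):s,t>0\}
\]
and the open, co-null, invariant sets
\[
\OO_1=\{\xi:\xi_1\neq0,\ (\xi_2,\xi_3)\neq0\},\qquad\OO_2=\{\xi:\xi_2\neq0,\ (\xi_1,\xi_3)\neq0\}.
\]
Let $\beta>0$ and $C=\{|\xi_1|=1,\ \xi_2^2+\xi_3^2=1\}$. The map $H\times C\to\OO_1$, $(h,\xi)\mapsto h^T\xi$, is a homeomorphism. Indeed, given $\zeta\in\OO_1$, we must take $s=|\zeta_1|$, and $t$ is the unique solution of $t^{-2}\zeta_2^2+t^{-2\beta}s^{-2\alpha}\zeta_3^2=1$, which depends continuously on $\zeta$. So $\OO_1$ is an essential frequency support if $\beta>0$. By symmetry, $\OO_2$ is one if $\alpha>0$.

For $\alpha\beta<0$, the group therefore has integrable admissible vectors. This answers the question in \cite[Example 2.6(c)]{FV}, where the group is stated not to be integrably admissible.

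For $\alpha,\beta>0$, there are two different supports, and by Corollary \ref{cor:L1} they give different coorbit spaces. This contradicts \cite[Theorem 2.7]{FVV}. That theorem rests on \cite[Lemma 2.4]{FVV}, according to which the union of two supports is again one. The proof of the lemma splits a compact set into pieces, but does not account for group elements that move one piece to another. For $\alpha=\beta=1$, the matrices $\diag(\varepsilon,1/\varepsilon,1)$ send $(1,\varepsilon,1)$ to $(\varepsilon,1,1)$, so the action on $\OO_1\cup\OO_2$ is not proper.
\end{example}

\begin{example}[A non-trivial twist]\label{ex:hopf}
Let $d=3$ and $H=\RR^+\mathrm{Id}$, and choose the $\varphi_i$ radial. Let $E$ be the standard diffeomorphism from $S^2$ onto the rank-one orthogonal projections of $\CC^2$. Their ranges form the Hopf line bundle, which has no continuous section without zeros. Choose a Borel map $z:S^2\to\CC^2$ with $zz^*=E$, and extend $z$ and $E$ homogeneously of degree zero. Take $\beta_1,\beta_2\in C_c^\infty(0,\infty)$ with disjoint supports and $\int|\beta_k(t)|^2dt/t=1$. Then
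\[
\wh\psi(\xi)=z_1(\xi)\beta_1(|\xi|)+z_2(\xi)\beta_2(|\xi|)
\]
defines an admissible vector. The products $z_j\overline{z_k}$ are smooth off the origin. By \eqref{eq:W}, both $K_\psi$ and $W_\psi f_k$ lie in $\cK$, where $\wh{f_k}=z_k\beta_1(|\cdot|)$. Theorem \ref{thm:main} thus applies for all $p$, $q$ and $v$, with $\OO_\psi=\RR^3\setminus\{0\}$.

Suppose that $\|W_\psi f\|_{L^1}$ were equivalent to \eqref{eq:new} for $p=q=1$, with arbitrary unimodular scalar functions $\omega_i$ in place of $\omega^{(i)}$. Taking $f=f_1,f_2$ shows that $\varphi_i\omega_i\beta_1(|\cdot|)z$ agrees almost everywhere with a continuous map $\sigma$. Off the origin, $E\sigma=\sigma$ and $|\sigma|=\varphi_i|\beta_1(|\cdot|)|$. For suitable $i$, the restriction of $\sigma$ to some sphere is then a section without zeros, which is impossible. Vector-valued phases are therefore necessary.
\end{example}

\begin{example}[A non-algebraic complement]
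Let $\Gamma\leq\mathrm{SL}(2,\RR)$ be a purely hyperbolic Schottky group of rank two. Its limit set $\Lambda\subset\mathbb{P}^1(\RR)$ is a Cantor set of measure zero, and $\Gamma$ acts properly discontinuously and cocompactly on $\mathbb{P}^1(\RR)\setminus\Lambda$; see \cite{Bo}. Hence $H=\RR^+\Gamma^T$ is integrably admissible, with $\OO$ the set of non-zero vectors whose direction is not in $\Lambda$.

An eigenvector of $A\in\Gamma\setminus\{\mathrm{Id}\}$ with eigenvalue $\tau$ is fixed by $\tau^{-2}A^2$, so its stabilizer is not compact. The complement of any essential frequency support thus contains infinitely many lines, and it is not algebraic. By Theorem \ref{thm:compact}, $H$ has no compactly supported integrable wavelet.
\end{example}

\begin{example}[Exponential growth]
For $c_1\neq0$ and $c_2\in\RR$, let $H$ consist of the matrices
\[
\tau\begin{pmatrix}1&t&c_1s+c_2\log|\tau|\\0&e^s&0\\0&0&1\end{pmatrix},\qquad\tau\neq0,\quad s,t\in\RR.
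\]
Up to parametrization, the identity components form the family (2.l) of \cite[Theorem 2.1]{CFO}. It is the one irreducible case in dimension three for which that paper leaves the existence of compactly supported atoms undecided.

The dual action is simply transitive on $\OO=\{\xi_1\neq0\}$. This is the only essential frequency support, because any other would contain $\OO$ as an orbit that is both closed and dense. For $\tau=1$ and $t=0$ we have $h^Te_1=(1,0,c_1s)$, while $\nu(h)\geq e^{|s|}$. So \eqref{eq:growth} fails, although $\OO^c$ is a plane.

The Calder\'on integral is constant on $\OO$, so every non-zero $\psi\in L^2$ with $K_\psi\in L^1(G)$ is a wavelet. By Theorem \ref{thm:compact}, no non-zero compactly supported $\psi$ satisfies $\nu^NK_\psi\in L^1(G)$ with $N>3/2$. In particular, there are no compactly supported atoms for weights that dominate such a $\nu^N$.
\end{example}

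\section*{Conclusion and outlook}
For weights depending on the dilation, the coorbit spaces of a quasi-regular representation are described by two objects attached to the wavelet: an essential frequency support and a phase. The group alone determines neither. It would be interesting to describe all supports of a given group, and to revisit the classification in \cite{FVV} for pairs $(H,\OO)$.

We have not treated weights that depend on the translation variable, nor discretization. The wavelets constructed in Theorem \ref{thm:compact} satisfy \eqref{eq:calderon}, but in the reducible case we do not know whether they can always be chosen admissible.

\end{document}
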